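# On the Classification of Many-to-One Polynomials Over Large Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove many-to-one analogues of the Carlitz–Wan and Schur conjectures. Let $f\in\mathbb F_q[x]$ have degree $n$, where $q\ge 81n^6$. If $f$ is $m$-to-$1$ and one of $m,n$ is prime to $q$, then $m=(n,q-1)$. For every prime $\ell$, we determine all $\ell$-to-$1$ polynomials of degree prime to $q$. Up to composition with permutation polynomials, they are monomials, apart from one family which occurs when $\ell=2$ and $q\equiv3\pmod 4$. In characteristic two, we determine all $2$-to-$1$ polynomials whose degree is not divisible by $4$. They arise from $x^2+x$ and from sextics attached to the Segre and Payne hyperovals.

## I. Introduction

Permutation polynomials of $\mathbb F_q$ whose degree is small compared with $q$ have a rigid structure. Their degree is prime to $q-1$, by Lenstra's proof of the Carlitz–Wan conjecture [1]. If the degree is also prime to $q$, they are compositions of linear, power and Dickson polynomials. This is the finite field form of Fried's solution of Schur's conjecture [2]–[4]. This paper establishes theorems of both kinds for many-to-one mappings.

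### A. The progress of the classification problem

Motivated by cryptographic functions, Mesnager and Qu [5] studied $2$-to-$1$ mappings and determined the $2$-to-$1$ polynomials of degree at most $4$. Li et al. [6] settled degree $5$ in characteristic two, and Niu et al. [7] found the $3$-to-$1$ polynomials of degree at most $4$. Zheng et al. [8] gave the general definition of $m$-to-$1$ mappings used here, together with three constructions. Such constructions reduce the problem to a smaller set, where a classification is then needed; see [9].

Galois groups were used to construct many-to-one rational functions in [10], [11]. Caullery and Schmidt [12] classified the o-polynomials of small degree, for which $f(x)+ax$ is $2$-to-$1$ for all $a\ne0$ simultaneously. To our knowledge, individual $m$-to-$1$ polynomials with $m\geq 2$ have not been classified in unbounded degree.

### B. The contribution of the paper

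Assume that $f$ has degree $n$ and that $q\ge81n^6$. Section II translates the $m$-to-$1$ property into a condition on permutations, following the method of Cohen [13]. We then prove three theorems.

1. Theorem 1 restricts the degree, for every $m$ and in every characteristic. In particular, when $m$ is prime to $q$, an $m$-to-$1$ polynomial of degree $n$ exists if and only if $(n,q-1)=m$.
2. Theorem 2 lists all $\ell$-to-$1$ polynomials, for every prime $\ell$ and every $n$ prime to $q$. Over prime fields the last condition is automatic.
3. Theorem 3 lists all $2$-to-$1$ polynomials when $q$ is even and $4\nmid n$.

The main difficulty is that uneven fibres of $h$ might be evened out in a composition $g\circ h$. Section IV excludes this in the setting of Theorem 2. The classification of finite simple groups is used only for $2$-to-$1$ mappings, through [14] and [15].

### C. Notation

The characteristic of $\mathbb F_q$ is $p$, and $(a,b)$ is the greatest common divisor. Polynomials are nonconstant and decompositions are over $\mathbb F_q$. If $f=g\circ h$, then $h$ is a *right factor* of $f$. Two polynomials are *equivalent* if they differ by composition with linear polynomials on both sides. The Dickson polynomial is defined by $D_r(y+a/y,a)=y^r+(a/y)^r$, so $D_r(x,0)=x^r$.

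A *Schur polynomial* over $\mathbb F_q$ is a composition of polynomials of the following kinds:

- linear polynomials;
- $x^r$, where $r$ is a prime not dividing $p(q-1)$;
- $D_r(x,a)$, where $a\ne0$ and $r$ is a prime not dividing $p(q^2-1)$.

Schur polynomials have odd degree and permute $\mathbb F_q$.

## II. The Definition of $m$-Exceptional Polynomials

**Definition 1** ([8])**.** Let $1\le m\le q$. A polynomial is *$m$-to-$1$ on $\mathbb F_q$* if $\lfloor q/m\rfloor$ elements of $\mathbb F_q$ have exactly $m$ preimages each.

Let $f$ have degree $n$, with $f'\ne0$. Let $\Omega$ be the set of roots of $f(x)-t$, and let $A$ and $G$ be its Galois groups over $\mathbb F_q(t)$ and $\overline{\mathbb F}_q(t)$. Let $\Phi$ be the coset of $G$ in $A$ which acts on constants as the $q$-th power map. Write $\operatorname{fix}(\gamma)$ for the number of fixed points of $\gamma$ on $\Omega$.

**Definition 2.** The polynomial $f$ is *$m$-exceptional* if $\operatorname{fix}(\gamma)\in\{0,m\}$ for all $\gamma\in\Phi$. For $m=1$ this is the usual notion of an *exceptional* polynomial.

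We often use the following well-known count; see for example [16].

**Lemma 1.** *Let a finite group $J$ act on a finite set, and let $\gamma$ be a permutation of this set which permutes the $J$-orbits. Then the mean number of fixed points of the elements of $\gamma J$ is the number of $J$-orbits preserved by $\gamma$.*

*Proof.* A point in an orbit $O$ is fixed by a proportion $1/\#O$ of these elements if $\gamma O=O$, and by none otherwise. ∎

In particular, $\operatorname{fix}$ has mean $1$ on $\Phi$. The elements of $\Phi$ fixing a root $\omega$ form a coset of $G_\omega$. Call an orbit of $G_\omega$ *stable* if this coset preserves it. All fixed points of elements of the coset lie in stable orbits. By Lemma 1, an $m$-exceptional polynomial has exactly $m$ stable orbits.

If $f=g\circ h$, the fibres of $h$ on $\Omega$ form a system of blocks for $A$. By Lüroth's theorem every block system arises in this way. On the set of blocks, $A,G,\Phi$ induce the objects $A_g,G_g,\Phi_g$ attached to $g$. On a single block, those of their elements which stabilize it induce $A_h,G_h,\Phi_h$.

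**Lemma 2.** *Let $f=g\circ h$. If one of $g,h$ is exceptional, then $f$ is $m$-exceptional if and only if the other one is. If $f$ is exceptional, then so are $g$ and $h$.*

*Proof.* For an exceptional polynomial, each element of the coset has exactly one fixed point. So if $g$ is exceptional, each $\gamma\in\Phi$ fixes exactly one block. If $h$ is exceptional, $\gamma$ has exactly one fixed point in each fixed block. This gives the first assertion. If $f$ is exceptional, then clearly so is $h$, and hence so is $g$. ∎

**Lemma 3.** *If $f'\neq 0$, $q\ge81n^6$, and $f$ is $m$-to-$1$ on $\mathbb F_q$, then $f$ is $m$-exceptional.*

*Proof.* Clearly $m\le n$. For $k=1,2,3$, let $a_k$ be the mean of $\operatorname{fix}^k$ on $\Phi$. By Lemma 1, it is the number of $A$-orbits on $\Omega^k$ which are single $G$-orbits. Thus the mean $M=a_3-2ma_2+m^2a_1$ of $\operatorname{fix}\cdot(\operatorname{fix}-m)^2$ is a nonnegative integer. We must show that $M=0$.

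Each $A$-orbit on $\Omega^k$ gives a function field $\mathbb F_q(x_1,\dots,x_k)$. Exactly $a_k$ of these have constant field $\mathbb F_q$, and the others have no rational places. Let $g_k$ be the sum of the genera of the former. Then $g_1=0$.

We bound $g_2$ and $g_3$ by Castelnuovo's inequality [17, §3.11]. A field $\mathbb F_q(x_1,x_2)$ of degree $d$ over $\mathbb F_q(x_1)$ has genus at most $(d-1)^2$. Since these degrees sum to $n$, we get $g_2\le n^2$. A field $\mathbb F_q(x_1,x_2,x_3)$ has genus at most $d_1g+d_1d_2$, where $g$ is the genus of $\mathbb F_q(x_1,x_2)$ and $d_1,d_2$ are its degrees over $\mathbb F_q(x_1,x_2)$ and $\mathbb F_q(x_3)$. The numbers $d_1$ over a given pair sum to $n$, and all the $d_2$ sum to $n^2$. Hence $g_3\le2n^3$.

Let $w(b)$ be the number of preimages of $b\in\mathbb F_q$. If $b$ is not a branch point, the fields attached to $\Omega^k$ have $w(b)^k$ rational places above $b$ in total. There are at most $n$ branch points, including $\infty$. Summing over the other $b$, the Hasse–Weil bound gives
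$$\Big|\sum w(b)^k-a_k(q+1)\Big|\le 2g_k\sqrt q+n^{k+1}.$$
By Definition 1, $\sum w(b)(w(b)-m)^2<m^3\le n^3$. Therefore
$$M(q+1)\le 8n^3\sqrt q+5n^4<9n^3\sqrt q\le q,$$
and so $M=0$. ∎

## III. The Degree of an $m$-to-$1$ Polynomial

As in Lenstra's argument [1], we use the ramification at infinity. An inertia group $I\le G$ over $t=\infty$ is transitive on $\Omega$. It has the form $P\rtimes\langle c\rangle$, where $P$ is a $p$-group and $c$ has order prime to $p$. Choose a Frobenius element $\sigma\in\Phi$ at this place which fixes a root. It normalizes $P$, and $\sigma c\sigma^{-1}\in c^qP$.

**Lemma 4.** *Let $f$ be $m$-exceptional, and write $m=p^bm'$ with $p\nmid m'$. Then*
$$m'\mid(n,q-1)\quad\text{and}\quad (n,q-1)\le m.\tag{1}$$
*If $p\nmid m$ or $p\nmid n$, then $m=(n,q-1)$.*

*Proof.* Let $n'$ be the part of $n$ prime to $p$. There are $n'$ orbits of $P$. Identify them with $\mathbb Z/n'$ so that $c$ acts as $i\mapsto i+1$ and $\sigma$ as $i\mapsto qi$. By Lemma 1, the mean of $\operatorname{fix}$ on $\sigma P$ is $(n',q-1)=(n,q-1)$. This mean also equals $mk/\#P$ for an integer $k\le\#P$. This proves (1), which gives equality when $p\nmid m$. If $p\nmid n$, then $P=1$ and $k=1$. ∎

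**Theorem 1.** *Let $f\in\mathbb F_q[x]$ have degree $n$, with $q\ge81n^6$. If $f$ is $m$-to-$1$ on $\mathbb F_q$, then (1) holds. If moreover $p\nmid m$ or $p\nmid n$, then $m=(n,q-1)$.*

*Proof.* Write $f=f_0(x^{p^j})$ with $f_0'\ne0$, and apply Lemmas 3 and 4 to $f_0$. ∎

**Corollary 1.** *Let $q\ge81n^6$. For $p\nmid m$, an $m$-to-$1$ polynomial of degree $n$ exists if and only if $(n,q-1)=m$. In every characteristic, a $2$-to-$1$ polynomial of degree $n$ exists if and only if $n$ is even and $(n,q-1)\le2$.*

*Proof.* Necessity follows from Theorem 1. For existence take $x^n$, or $(x^2+x)^{n/2}$ when $m=p=2$. ∎

When $m=1$, Theorem 1 is the Carlitz–Wan statement. The next example shows that equality can fail when $p\mid m$.

**Example 1.** Let $q=4^k$, and let $b$ have absolute trace $1$. The image of $x^2+x+b$ is the set of elements of trace $1$. Three distinct elements with the same cube sum to $0$, so either none or two of them have trace $1$. Hence $(x^2+x+b)^3$ is $4$-to-$1$, while $(6,q-1)=3$.

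## IV. Right Factors in Degree Prime to $p$

In this section and the next, assume $p\nmid n$. We identify $\Omega$ with $\mathbb Z/n$, so that $G$ contains all translations and $\sigma$ is multiplication by $q$. A block of $G$ containing $0$ is a subgroup $W$, and so is also a block of $A$. We call it a *block subgroup*, and write $T_W$ for the group of translations by $W$. Thus $G$ is primitive when $f$ is indecomposable.

We need three known results.

- **(A)** (Burnside, Schur [18]) A primitive group of degree $d$ containing a $d$-cycle is $2$-transitive, or $d$ is prime and the group lies in $\mathrm{AGL}_1(d)$.
- **(B)** (Feit, Jones [14]) If in addition $d>2$ is even, the group is $S_d$, or lies between $\mathrm{PGL}_k(\rho)$ and $\mathrm{P\Gamma L}_k(\rho)$ acting on a projective space.
- **(C)** ([3], [4]) If $h$ has prime degree $r\ne p$ and $G_h\le\mathrm{AGL}_1(r)$, then $h$ is equivalent to some $D_r(x,a)$. The group $G_h$ is cyclic if $a=0$ or $r=2$, and dihedral otherwise.

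**Lemma 5.** *Let $\Gamma$ be primitive of degree $d$, and let $N$ be a normal subgroup containing a $d$-cycle. Then $N$ is $2$-transitive, or $d$ is prime and $\Gamma\le\mathrm{AGL}_1(d)$.*

*Proof.* The group $N$ has at most one block system of each block size, so $\Gamma$ preserves all of them. Hence $N$ is primitive. If it is not $2$-transitive, then by (A) the cycle generates a normal Sylow subgroup of $N$, which is therefore normal in $\Gamma$. ∎

**Lemma 6.** *An indecomposable $m$-exceptional polynomial of degree prime to $p$ is a Schur polynomial if $m=1$, and is equivalent to $x^m$ otherwise.*

*Proof.* Suppose that $G$ is $2$-transitive and $n>2$. There are two stable orbits, so $m=2$, and $n$ is even by Lemma 4. By (B), $\Phi$ contains the identity or a coordinatewise field automorphism. This element has at least three fixed points, a contradiction.

So (C) applies. The coset $\Phi$ consists of the maps $i\mapsto qi+j$ in the cyclic case and $i\mapsto\pm qi+j$ in the dihedral case. Counting their fixed points gives the result. ∎

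By Lemmas 2 and 6, every exceptional polynomial of degree prime to $p$ is a Schur polynomial, as is well known. We now prove the key lemma.

**Lemma 7.** *Let $\ell$ be a prime and let $f$ be $\ell$-exceptional, with $p\nmid n$. Then each stable orbit of $G_0$ contains exactly one fixed point of $\sigma$.*

*Proof.* By Lemma 4, $(n,q-1)=\ell$. The fixed points of $\sigma$ form the subgroup $F$ of order $\ell$, and there are $\ell$ stable orbits. It suffices to show that the points of $F$ lie in distinct orbits. This is clear for $\ell=2$, so let $\ell$ be odd and use induction on $n$.

Write $f=g\circ h$ with $h$ indecomposable of degree $d$. Let $B$ be the corresponding block subgroup, and let $K$ be the kernel of $G$ on the blocks. By Lemma 5 and (C), one of the following cases holds.

*Case 1: $\ell\nmid d$.* The number of blocks fixed by $\gamma\in\Phi$ is the mean of $\operatorname{fix}$ on $\gamma T_B$. It is an integer of the form $\ell k/d$ with $0\le k\le d$, so it is $0$ or $\ell$. Thus $g$ is $\ell$-exceptional. By induction the $\ell$ blocks meeting $F$ lie in distinct orbits of $G_B$, and the claim follows.

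*Case 2: $d=\ell$ and $G_h$ is cyclic.* Then $G_0$ fixes $B=F$ pointwise, and the claim follows.

*Case 3: $\ell\mid d$ and $K$ is $2$-transitive on each block.* We show that this is impossible. The element $\sigma$ fixes $(n/d,q-1)\in\{1,\ell\}$ blocks $B_0=B,B_1,\dots$. For $\gamma\in\sigma K$, let $1+v_i(\gamma)$ be the number of its fixed points in $B_i$. Apply Lemma 1 to $B_i$ and $B_i\times B_j$. On $\sigma K$, the mean of $v_i$ is $0$, that of $v_i^2$ is $1$, and that of $v_iv_j$ is an integer.

If only one block is fixed, the mean of $\operatorname{fix}^2$ on $\sigma K$ is both $2$ and $\ell$, which is absurd. If $\ell$ blocks are fixed, then $\operatorname{fix}$ has mean $\ell$ and so is constant. Thus $\sum v_i=0$, and $v_0v_j$ has mean at most $-1$ for some $j\neq0$. By the Cauchy–Schwarz inequality, $v_j=-v_0$. But $F\subseteq B$ gives $v_0(\sigma)=\ell-1$ and $v_j(\sigma)=-1$, a contradiction.

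*Case 4: $d=\ell$ and $G_h$ is dihedral.* We show in three steps that this is impossible too. Let $z$ be the translation by $n/\ell$. For $\alpha\in A$ and a block $B'$, there is a *sign* $\varepsilon=\pm1$ such that $\alpha z=z^{\varepsilon}\alpha$ on $B'$. Translations and $\sigma$ are positive on every block. A negative fixed block of $\alpha$ contains exactly one fixed point. On a positive fixed block, $\alpha$ acts as some $z^\lambda$, and we call $\lambda\in\mathbb Z/\ell$ the *label* of the block.

*Step 1.* If $\gamma\in\Phi$ has a positive fixed block with label $\lambda$, then $\gamma z^{-\lambda}$ fixes this block pointwise and so has no other fixed point. Consequently, for each $\gamma\in\Phi$:

$(\ast)$ *either all fixed blocks are positive and have distinct labels, or there are exactly $\ell$ fixed blocks and all are negative.*

*Step 2. We prove that $(n/\ell,q-1)=1$.* Half of the elements of $\sigma G_B$ are positive on $B$. Suppose that such an element $\gamma$ fixes another block $B'$. Let $O$ be the $G_B$-orbit of $B'$, and put $J=G_B\cap G_{B'}$. The elements of $\Phi$ fixing both blocks form the coset $\gamma J$. By $(\ast)$, each element of $J$ has the same sign on $B$ and $B'$. Let $J^+$ be the subgroup of positive elements.

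For an element fixing both blocks positively, let $\delta$ be its label on $B'$ minus its label on $B$. The function $\delta$ is additive and does not vanish on $\gamma J^+$. As $\ell$ is prime, $\delta(J^+)=0$. Put $\lambda=\delta(\gamma)\ne0$. If $\kappa\in J$ were negative, then $\kappa\gamma\kappa^{-1}\in\gamma J^+$ would have $\delta=-\lambda\ne\lambda$. Hence $J=J^+$.

After conjugating by $G_B$, we see that negative elements of $\sigma G_B$ fix no block in $O$. Similarly, if a positive element has label $\mu$ on $B$, then its fixed blocks in $O$ have labels in $\{\mu+\lambda,\mu-\lambda\}$. For this, multiply it by $z^{-\mu}$ before conjugating. The mean number of fixed blocks in $O$ is $1$. So every positive element fixes exactly two blocks in $O$, with both labels occurring.

By translation, the same holds with any block in place of $B$. The set of labels of any element of $\Phi$ is therefore closed under adding $\lambda$, and so is empty or all of $\mathbb Z/\ell$. By $(\ast)$, $g$ is $\ell$-exceptional. By induction, every stable orbit of $G_B$ contains a block fixed by the positive element $\sigma$. The preceding paragraph now shows that negative elements of $\sigma G_B$ fix no block other than $B$. This contradicts $(\ast)$.

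Thus no such $\gamma$ exists. In particular $\sigma$ fixes only one block, so $(n/\ell,q-1)=1$.

*Step 3.* Take a maximal chain of block subgroups $B=W_1\subset W_2\subset\dots\subset\Omega$, and let $K_i$ be the kernel of $G$ on the cosets of $W_i$. Let $j$ be least such that some element of $H=K_j$ is negative on some block. Using translations, we find $\kappa\in H$ which fixes $B$ negatively. By Step 2, all blocks fixed by an element of $\sigma H$ lie in $W_j$. Since $\sigma\kappa$ fixes $\ell$ blocks, $j\ge2$.

Put $D=W_{j-1}$, and let $\Delta$ be the set of cosets of $D$ in $W_j$. We call them *cells*. The group $K_{j-1}$ is normal in $A$, is positive everywhere, and contains $T_D$. Hence the sign of any element of $A$ is constant on the blocks of a cell.

Let $\gamma\in\sigma H$ fix $D$ negatively. Its number of negative fixed cells is the mean number of negative fixed blocks on $\gamma T_D$. By $(\ast)$, this equals $\ell k/s$, where $s=\#D/\ell$ and $0<k\le s$. As $s$ is prime to $\ell$, we get $k=s$. So no element of $\gamma T_D$ has a positive fixed block, and $\gamma$ has no positive fixed cell. Therefore $\gamma$ fixes exactly $\ell$ cells.

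We have $\ell\nmid\#\Delta$, and an affine permutation of a prime field fixes no point, one point, or all points. So $H$ does not act on $\Delta$ as an affine group of prime degree. By Lemma 5, applied twice, $H$ and every normal subgroup of $H$ containing $T_{W_j}$ are $2$-transitive on $\Delta$.

Let $1+\chi$ be the permutation character of $H$ on $\Delta$, so that $\chi$ is irreducible. The sign on $D$ is a nontrivial character $\varepsilon$ of $H_D$. Let $H^+$ be its kernel. Each element of $\sigma\kappa H^+$ fixes $\ell-1>1$ cells other than $D$. By Lemma 1, $H^+$ is intransitive on $\Delta\setminus\{D\}$. Thus $\varepsilon$ occurs in the restriction of $\chi$ to $H_D$. By Frobenius reciprocity,
$$\operatorname{Ind}_{H_D}^H\varepsilon=\chi+\psi,$$
where $\psi$ is a linear character extending $\varepsilon$. On $T_{W_j}$ the left side agrees with $1+\chi$, so $T_{W_j}\le\ker\psi$. Hence $\ker\psi$ is $2$-transitive on $\Delta$. But its stabilizer of $D$ is $H^+$, a contradiction. ∎

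**Corollary 2.** *Under the hypotheses of Lemma 7, a right factor of $f$ is $\ell$-exceptional if its degree is divisible by $\ell$, and is a Schur polynomial otherwise.*

*Proof.* The corresponding block subgroup is a union of $G_0$-orbits. In the first case it contains $F$, and hence all stable orbits. In the second case it contains no stable orbit except $\{0\}$, so the right factor is exceptional. ∎

## V. $\ell$-to-$1$ Polynomials of Degree Prime to $p$

Let $\ell$ be a prime dividing $q-1$, and let $\zeta\in\mathbb F_q$ have order $\ell$. Call a polynomial $u$ *equivariant* if $u(\zeta x)=\zeta^{\deg u}u(x)$. We first remove a right factor $x^\ell$.

**Lemma 8.** *Let $g(x^\ell)$ be $\ell$-exceptional. Then $g$ is exceptional or $\ell$-exceptional. If an element of $\Phi_g$ fixes two roots $y,y'$ of $g(x)-t$, then $y'/y$ is an $\ell$-th power in $\overline{\mathbb F}_q(y,y')$.*

*Proof.* Multiplication by $\zeta$ commutes with $A$ on $\Omega$. So an element acts on each fixed block as some $\zeta^\lambda$, and we again call $\lambda$ the label. Multiplication by $\zeta$ is a translation, since it commutes with all translations. As in Step 1 above, the fixed blocks of an element of $\Phi$ have distinct labels.

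If no element of $\Phi$ fixes two blocks, then $g$ is exceptional. Otherwise let $\gamma\in\Phi$ fix the blocks $B,B'$ over $y,y'$, with label difference $\lambda\ne0$. Put $J=G_B\cap G_{B'}$. The label difference is additive and nonzero on $\gamma J$, so it vanishes on $J$. Thus $J$ fixes $X'/X$ for $X\in B$ and $X'\in B'$. This proves the last assertion.

An element of $\Phi$ fixing $B$ has label difference $\lambda$ at each of its fixed blocks in the $G_B$-orbit of $B'$. So it fixes at most one such block, and by Lemma 1 exactly one. Hence every set of labels is closed under adding $\lambda$, and $g$ is $\ell$-exceptional. ∎

We next determine what can stand between two factors $x^\ell$.

**Lemma 9.** *Let $e$ be a Schur polynomial such that $x^\ell\circ e\circ x^\ell$ is $\ell$-exceptional. Then $e\circ x^\ell=u\circ x^\ell\circ v$ for equivariant Schur polynomials $u$ and $v$.*

*Proof.* Consider the groups of the polynomial $e(x)^\ell$. The block subgroup $U_0$ belonging to $e$ has index $\ell$ and order prime to $\ell$. The group $G$ permutes its cosets as a cyclic group. Let $U$ be the smallest block subgroup of order divisible by $\ell$.

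The subgroup $U\cap U_0$ gives a decomposition $e=u\circ s$, and $U$ gives a right factor $\varphi\circ s$ with $G_\varphi$ cyclic of order $\ell$. By (C), after linear changes we may take $\varphi=x^\ell$. Then $u(x)^\ell$ is a polynomial in $x^\ell$, so $u$ is equivariant. It is a Schur polynomial by Lemma 2. By Corollary 2, $x^\ell\circ s\circ x^\ell$ is $\ell$-exceptional.

From now on let $\Omega$, $G$ and $U_0$ refer to $s(x)^\ell$. No proper block subgroup has order divisible by $\ell$. We claim that each $G_0$-orbit $X$ outside $U_0$ is a full coset of $U_0$.

We use Schur's method [18, Ch. IV]. The functions on $\Omega$ which are constant on $G_0$-orbits are closed under convolution. For a nonempty union $Y$ of such orbits, both $\langle Y\rangle$ and $\{a:Y+a=Y\}$ are block subgroups.

The orbit $X$ lies in one coset of $U_0$, so $R=\{a:X+a=X\}$ is contained in $U_0$. Passing to $\Omega/R$, we may assume $R=0$, and must show $U_0=0$. Otherwise let $r$ be a prime dividing $\#U_0$. Modulo $r$, the $r$-fold convolution of the indicator function of $X$ is
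$$a\longmapsto\#\{i\in X: ri=a\}.$$
This function is nonzero modulo $r$, because $X$ is not a union of cosets of the subgroup of order $r$. Its support modulo $r$ is thus a nonempty union of orbits inside $rX$. Since $r\ne\ell$, this support generates a proper block subgroup of order divisible by $\ell$. This contradiction proves the claim.

The element $\sigma$ fixes two roots $y,y'$ in different cosets of $U_0$. They satisfy $s(y')=\eta s(y)$ with $\eta^\ell=1\ne\eta$. By the claim, $s(Y)-\eta s(y)$ is irreducible over $\overline{\mathbb F}_q(y)$. By Lemma 8, $y'/y$ is an $\ell$-th power in $\overline{\mathbb F}_q(y,y')$.

Let $b$ be a root of $s(Y)-\eta s(0)$ of multiplicity $\mu$. The orders of $y$ at the places over the point $(y,y')=(0,b)$ sum to $\mu$. If $b\ne0$, each of these orders is divisible by $\ell$, and so $\ell\mid\mu$. As $\ell\nmid\deg s$, it follows that $0$ is a root. Hence $s(0)=0$ and $s=a\,x^jk(x)^\ell$ with $a\in\mathbb F_q^*$ and $k\in\mathbb F_q[x]$, possibly constant.

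Thus $s(x^\ell)=a\,v(x)^\ell$, where $v=x^jk(x^\ell)$ is equivariant. It is a Schur polynomial by Corollary 2. Replacing $u$ by $u(ax)$ completes the proof. ∎

**Lemma 10.** *An equivariant Schur polynomial is a constant multiple of a composition of polynomials $D_r(x,a)$. If $\ell$ is odd, it is a monomial.*

*Proof.* The linear case is clear. Otherwise write it as $w\circ D_r(x+b,a)$ with $w$ a Schur polynomial. Let $N$ be its degree, and scale it to be monic. As $r\ge3$, the coefficient of $x^{N-1}$ is $Nb$, and so $b=0$. The coefficient of $x^{N-2}$ is then $-Na$, and so $a=0$ if $\ell$ is odd. Thus $D_r(x,a)$ is equivariant. Since $r\ne\ell$, so is $w$, and we use induction. ∎

We now obtain the main theorem.

**Theorem 2.** *Let $\ell$ be any prime. Let $f\in\mathbb F_q[x]$ have degree $n$, with $p\nmid n$ and $q\ge81n^6$. Then $f$ is $\ell$-to-$1$ on $\mathbb F_q$ if and only if $\ell\mid q-1$ and one of the following holds for some Schur polynomials $e_1,e_2$:*

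1. *$f=e_1\circ x^\ell\circ e_2$;*
2. *$\ell^2\nmid q-1$ and $f=e_1\circ x^{\ell^k}\circ e_2$ with $k\ge2$;*
3. *$\ell=2$, $q\equiv3\pmod4$, and*
$$f=e_1\circ x^2\circ u_1\circ x^2\circ\dots\circ u_k\circ x^2\circ e_2,$$
*where $k\ge1$ and the $u_i$ are Schur polynomials with $u_i(-x)=-u_i(x)$.*

*Proof.* We first prove the necessity. By Lemmas 3 and 4, $f$ is $\ell$-exceptional and $(n,q-1)=\ell$. We show by induction that every $\ell$-exceptional polynomial of degree prime to $p$ has the form
$$f=e_1\circ(x^\ell\circ u_1)\circ\dots\circ(x^\ell\circ u_k)\circ x^\ell\circ e_2,\qquad k\ge0,\tag{2}$$
with equivariant Schur polynomials $u_i$.

Write $f=g\circ h$ with $h$ indecomposable. By Corollary 2 and Lemma 6, $h$ is a Schur polynomial or is equivalent to $x^\ell$. In the first case, $g$ is $\ell$-exceptional by Lemma 2, and we absorb $h$ into $e_2$.

In the second case we may assume $h=x^\ell$. If $g$ is exceptional, then (2) holds with $k=0$. Otherwise $g$ has the form (2), by Lemma 8 and induction. Then $x^\ell\circ e_2\circ x^\ell$ is a right factor of $f$, and is $\ell$-exceptional by Corollary 2. Lemma 9 now puts $f$ in the form (2).

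If $k\ge1$, then $\ell^2\mid n$, and so $\ell^2\nmid q-1$. For $\ell=2$ this is item 3. For odd $\ell$, the $u_i$ are monomials by Lemma 10, and we obtain item 2.

We next prove the sufficiency. Each listed polynomial has the form (2), with $k=0$ unless $\ell^2\nmid q-1$. The map $x^\ell\circ e_2$ is $\ell$-to-$1$, and its image is the set $S$ of $\ell$-th powers in $\mathbb F_q$. If $\ell^2\nmid q-1$, then $S$ meets each $\langle\zeta\rangle$-orbit on $\mathbb F_q$ exactly once. Each $u_i$ permutes these orbits, so $x^\ell\circ u_i$ permutes $S$. Hence $f$ is $\ell$-to-$1$. ∎

For large $q$, Theorem 2 extends the classifications in [5], [7] from degree at most $4$ to all degrees prime to $p$. The next example shows that item 3 cannot be omitted.

**Example 2.** Let $q\equiv3,7\pmod{20}$ and $Q=D_5(x^2,1)=x^{10}-5x^6+5x^2$. Then $Q^4$ is $2$-to-$1$ by item 3, but it is not of the form $e_1\circ x^8\circ e_2$. Indeed, $e_2$ cannot be linear, because $Q^4=x^{40}-20x^{36}+\cdots$. If $e_1$ were linear, then $Q^4-ae_2^8$ would be constant for some $a\ne0$. This forces $Q$ to be a constant times a square, whereas $Q$ has simple roots.

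## VI. $2$-to-$1$ Polynomials in Characteristic Two

In this section $q$ is even. By Lemma 4, a $2$-exceptional polynomial has even degree. We first find the possible groups when the degree is twice an odd number.

**Lemma 11.** *Let $h$ be indecomposable and $2$-exceptional, of degree $d\equiv2\pmod4$ with $d>2$. Then $d=6$ and $G=\mathrm{PSL}_2(5)$.*

*Proof.* Consider $I=P\rtimes\langle c\rangle$. The $P$-orbits have size $2$, so $P$ is elementary abelian and $c$ has two cycles of length $d/2$. By Müller's theorem [15, Theorem 3.3], a primitive group of degree $d\equiv2\pmod 4$, $d>2$, with such an element is one of the following:

- $A_d$ or $S_d$;
- $A_5$ or $S_5$ acting on $10$ pairs;
- $M_{22}$ or $M_{22}.2$ acting on $22$ points;
- a group between $\mathrm{PSL}_k(\rho)$ and $\mathrm{P\Gamma L}_k(\rho)$ acting on a projective space, with $\rho$ odd and $k$ even.

This applies to $A$, and $\Phi$ contains a coset of the socle. In the first three cases, each such coset contains the identity, a transposition of $S_d$ or $S_5$, or an involution with $8$ fixed points. All these elements fix at least four points. In the last case, each coset contains the product of a matrix $\operatorname{diag}(a,1,\dots,1)$ and a field automorphism. This fixes more than two points if $k>2$. Hence we are in the last case, with $k=2$.

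If $c$ centralizes $P$, then $I$ contains a $d$-cycle. By (B), $G\ge\mathrm{PGL}_2(\rho)$. Then $\Phi$ contains a field automorphism, which fixes $0,1,\infty$, a contradiction.

Thus $[P,c]\ne1$. This elementary abelian group lies in $\mathrm{PSL}_2(\rho)$, and $c$ acts nontrivially on it. So it has order $4$. Its orbits have size at most $2$, so every point is fixed by one of its three involutions. Each involution fixes at most two points, whence $d=6$ and $\rho=5$. Since $1\notin\Phi$, we have $G\ne A$, and so $G=\mathrm{PSL}_2(5)$. ∎

**Lemma 12.** *An indecomposable sextic $h$ with $G=\mathrm{PSL}_2(5)$ is equivalent to $x^6+ax$ or $x^6+aD_5(x,b)$, where $a\in\mathbb F_q^*$ and $b\in\mathbb F_q$.*

*Proof.* Let $h=x^6+a_5x^5+\dots+a_1x$, so that $h'=a_5x^4+a_3x^2+a_1$. In $G$, the stabilizers of one, two and three points have orders $10$, $2$ and $1$. The orbit lengths of an inertia group over a critical value $t_0$ are the root multiplicities of $h-t_0$. Hence $h-t_0$ has at most two simple roots. Note that a double root of $h'$ has multiplicity at most $3$ in $h-t_0$. This excludes the case $a_5=0\ne a_3$, and three cases remain.

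(i) Suppose that $a_5\ne0$ and $h'$ has a single root, which we translate to $0$. Its multiplicity in $h-h(0)$ is $4$ or $5$. The orbit lengths $(4,1,1)$ are impossible. So $h-h(0)=x^6+a_5x^5=x^6+a_5D_5(x,0)$.

(ii) Suppose that $h'=aQ^2$, where $a=a_5\ne0$ and $Q=(x+\alpha)(x+\beta)$ with $b=\alpha+\beta\ne0$. Then $h(\alpha)=h(\beta)=t_0\in\mathbb F_q$. The orbit lengths $(3,2,1)$ are impossible, and $(3,3)$ would make $h$ decomposable. Hence the lengths are $(2,2,1,1)$, and $h-t_0=Q^2R$ with $R=x^2+ax+r$. The inertia group has order $2$. So the completions at $\alpha$ and $\beta$ are the same quadratic extension of $\overline{\mathbb F}_q((\tau))$, where $\tau=t-t_0$.

With $\xi=x+\alpha$, we have $\tau=b^2R(\alpha)\xi^2+b^2a\xi^3+\cdots$. Then $y=R(\alpha)/(a\xi)$ satisfies
$$y^2+y=\frac{b^2R(\alpha)^3}{a^2\tau}+O(1).$$
The same formula holds at $\beta$. Artin–Schreier theory therefore gives $R(\alpha)^3=R(\beta)^3$.

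Since $h$ is indecomposable, $R-Q$ is not constant. After a translation over $\mathbb F_q$, it is a multiple of $x$. Then $\alpha^3=\beta^3$, so $Q=x^2+bx+b^2$ and $r=b^2$. Therefore
$$h-t_0=Q^2(x^2+b^2)+axQ^2=x^6+b^6+aD_5(x,b^2).$$

(iii) Suppose that $a_5=a_3=0$. Up to equivalence, $h=x^6+a_2x^2+a_1x$ with $a_1\ne0$. We show that $a_2=0$ by using Berlekamp's discriminant [19]. Let $x_1,\dots,x_6$ be the roots of $h-t$. As $G\le A_6$, the element $w=\sum_{i<j}x_i/(x_i+x_j)$ lies in $\overline{\mathbb F}_q(t)$. Hence
$$w^2+w=\sum_{i<j}\frac{x_ix_j}{(x_i+x_j)^2}\tag{3}$$
cannot have a simple pole at $t=\infty$.

At infinity the roots form three pairs, one for each cube root $s$ of $t$. A root $x$ in the pair of $s$ satisfies $x^2=s(1+O(x^{-4}))$, and so $x^4=s^2+O(x^{-4})$. Terms of (3) involving different pairs are $O(1)$. For a pair $x,x+\delta$ we have
$$\delta(x^4+a_2+x^2\delta^2+\delta^4)=a_1,$$
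so $1/\delta=(x^4+a_2)/a_1+O(x^{-6})$. The corresponding term of (3) is
$$x^2/\delta^2+x/\delta=t(x^4+a_2)/a_1^2+O(1).$$
The three values of $s^2$ sum to $0$. Thus (3) equals $a_2t/a_1^2+O(t^{1/3})$, and so $a_2=0$. ∎

**Theorem 3.** *Let $f\in\mathbb F_q[x]$ have degree $n$, with $4\nmid n$ and $q=2^k\ge81n^6$. Then $f$ is $2$-to-$1$ on $\mathbb F_q$ if and only if $f=e_1\circ h\circ e_2$, where $e_1,e_2$ are Schur polynomials and one of the following holds:*

1. *$h=x^2+x$;*
2. *$k$ is odd and $h=x^6+ax$ with $a\in\mathbb F_q^*$;*
3. *$k$ is odd and $h=x^6+a(x^5+bx^3+b^2x)$ with $a\in\mathbb F_q^*$ and $b\in\mathbb F_q$.*

*Proof.* We first prove the necessity. By Theorem 1, $n$ is even and $f$ is not a polynomial in $x^2$. So $f$ is $2$-exceptional by Lemma 3. Write $f=e_1\circ h\circ e_2$, with $h$ indecomposable of even degree and $e_1,e_2$ of odd degree.

A $2$-exceptional polynomial has one nontrivial stable orbit of $G_\omega$. A block through $\omega$ either contains this orbit or is disjoint from it. Hence every right factor is $2$-exceptional or exceptional. By Lemma 4, $e_2$ is exceptional, and so $e_1\circ h$ is $2$-exceptional. If $h$ were exceptional, then $e_1$ would be $2$-exceptional of odd degree. Thus $h$ is $2$-exceptional.

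By Lemmas 11 and 12, $h$ is equivalent to a listed polynomial. If it is a sextic, Lemma 4 gives $3\nmid q-1$, so $k$ is odd.

It remains to show that $e_1$ is exceptional. The inertia group of $e_1\circ h$ at infinity induces a regular cyclic group on the blocks, so the kernel of this action is transitive on each block. By Lemma 1, each element of $\Phi_{e_1}$ has at most two fixed points. The same then holds for an indecomposable right factor $v$ of $e_1$.

If $G_v$ were $2$-transitive, then $\operatorname{fix}$ and $\operatorname{fix}^2$ would have means $1$ and $2$ on $\Phi_v$. This would make $v$ a $2$-exceptional polynomial of odd degree. So by (A), $\Phi_v$ consists of affine permutations of a field of odd prime order. Having at most two fixed points, they have at most one. Thus $v$ is exceptional. Removing $v$ does not change the numbers of fixed points, and by repeating the argument we find that $e_1$ is exceptional.

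We next prove the sufficiency. It is clear for item 1. For odd $k$, the functions $x^6$, $x^{5/6}$ and $x^{5/6}+x^{3/6}+x^{1/6}$ are o-polynomials, with exponents read modulo $q-1$. The first two describe the Segre hyperoval [20], and the last describes the Payne hyperoval [21]. Each becomes $2$-to-$1$ when a nonzero multiple of $x$ is added. The first gives item 2. Substituting $x^6$ for $x$ in the other two gives item 3 with $b=0$ and $b=1$. Scaling $x$ gives the remaining values of $b$. ∎

Over large fields, Theorem 3 extends the results of [5], [6] on degrees $2$, $3$ and $5$ to all degrees not divisible by $4$. Unlike [12], it requires only one polynomial to be $2$-to-$1$.

## Conclusions

For $q\ge81n^6$, we determined the possible degrees of $m$-to-$1$ polynomials whenever $p\nmid m$ or $m=2$. We classified these polynomials when $m$ is prime and $p\nmid n$, and when $m=p=2$ and $4\nmid n$. The classification remains open for composite $m$ and for the other degrees divisible by $p$. For composite $m$ and $p\nmid n$, Lemma 6 shows that only decomposable polynomials remain to be considered.
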